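\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Cc}{\mathscr{C}^\infty_c}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A Necessary and Sufficient Condition for the $W^{m,p}$ Well-Posedness
of Mixed Boundary Problems and for the Interpolation of Sobolev Spaces
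with Partially Vanishing Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subseteq\R^n$ be bounded and open, let $D$ be an arbitrary closed
subset of $\partial\Omega$, and suppose that $\Omega$ is locally an
$(\varepsilon,\delta)$-domain near $\partial\Omega\setminus D$. We determine
exactly when the mixed problem with Dirichlet part $D$, for elliptic systems of
order $2m$ with bounded measurable coefficients, is well-posed in $W^{m,p}$ for
$p$ near $2$. The answer does not depend on the system. It is that, for some
$q>2$ and uniformly at all small scales, every polynomial of degree less than $m$
with small $L^2$-capacity also has small $L^q$-capacity. The same condition is
necessary and sufficient for the spaces $W^{m,p}_D(\Omega)$ to interpolate near
$p=2$. For the Dirichlet problem the result applies to every bounded open set,
and in the plane the condition says that the complement is uniformly perfect.
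\end{abstract}

\section{Introduction}\label{S1}

The Lax--Milgram lemma solves a coercive elliptic boundary problem in the energy
space on any open set. Many applications, especially to nonlinear equations,
require the solution to lie in an $L^p$-based Sobolev space with $p\neq2$, and
whether it does depends on the geometry. To fix the setting, let $n\geq2$ and
$m\in\mathbb N$. For an open set $\Omega\subseteq\R^n$ and a closed set $D$, denote
by $W^{m,p}_D(\Omega)$ the closure in $W^{m,p}(\Omega)$ of the restrictions of
functions from $\Cc(\R^n\setminus D)$. Our standing hypothesis, whose terminology
is recalled in \S\,\ref{S2}, is
\begin{equation}\label{hyp}
\begin{array}{c}
\Omega\ \text{is bounded, open and nonempty},\quad D\subseteq\partial\Omega\ \text{is closed},\\[2pt]
\text{and $\Omega$ is locally an $(\varepsilon,\delta)$-domain near }N:=\partial\Omega\setminus D.
\end{array}
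\end{equation}
The last condition is void for the Dirichlet problem, where $D=\partial\Omega$.
We write $V_p:=W^{m,p}_D(\Omega)$, also for vector-valued functions. By a
{\it coercive system} of order $2m$ we mean a sesquilinear form
\begin{equation}\label{form}
\mathfrak a(u,v)=\sum_{|\alpha|,|\beta|\leq m}\int_\Omega
A_{\alpha\beta}\,\partial^\beta u\cdot\overline{\partial^\alpha v}\,dx,
\qquad A_{\alpha\beta}\in L^\infty(\Omega;\mathbb C^{M\times M}),
\end{equation}
such that ${\rm Re}\,\mathfrak a(u,u)\geq c\|u\|^2_{W^{m,2}(\Omega)}$ on $V_2$ for
some $c>0$. The mixed problem is {\it well-posed in $W^{m,p}$} if
\begin{equation}\label{T}
T:V_p\longrightarrow (V_{p'})^*,\qquad Tu:=\mathfrak a(u,\cdot),
\end{equation}
is an isomorphism, where the star denotes the conjugate dual and $1/p+1/p'=1$.

Some restriction on $D$ is needed. In the punctured unit disk, the energy
solution of $-\Delta u=4$ with zero boundary values is $1-|x|^2$. It does not
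vanish at the origin, so the Dirichlet problem is well-posed in $W^{1,p}$ for no
$p>2$.

In the positive direction, well-posedness for $p$ near $2$ is due to
N.\,Meyers \cite{Mey} for the second order Dirichlet problem in smooth domains,
and to K.\,Gr\"oger \cite{Gro} for mixed problems in a Lipschitz setting.
K.\,Brewster, D.\,Mitrea, I.\,Mitrea and M.\,Mitrea \cite[Theorem~7.3]{BMMM}
proved it for systems of any order under \eqref{hyp}, provided that $D$ is
$d$-Ahlfors regular with $n-2<d<n$. (Their systems are coercive in the above sense
whenever $\Omega$ is connected and $V_2$ contains no nonzero polynomial of degree
less than $m$, by compactness.) Their proof rests on an interpolation theorem for
the spaces $V_p$. Related results for Ahlfors regular $D$ appear in
\cite{ABHR}, \cite{HJKR}, \cite{BE}. For second order equations, Ahlfors regularity
may be relaxed to a capacity density condition; see T.\,Kilpel\"ainen and
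P.\,Koskela \cite{KK}, who use J.\,Lewis' theorem on uniformly fat sets \cite{Lew},
and Yu.\,Alkhutov, G.\,Chechkin and V.\,Maz'ya \cite{ACM}.

These are all sufficient conditions, and they ask that $D$ be thick at every point
and every small scale. Thickness is not necessary, since a puncture is harmless
for the Laplacian in $\R^3$. We are not aware of an earlier necessary and sufficient
condition, even for the Dirichlet Laplacian. The purpose of this paper is to give
one, for systems of any order.

The condition involves a variant of Maz'ya's polynomial capacities (cf.\
\cite[Chapter~14]{Maz}). Let $\PP$ be the space of complex polynomials of degree
at most $m-1$. For a cube $Q$ of side-length $\ell(Q)$ put
$\av{f}_{p,Q}:=(|Q|^{-1}\int_Q|f|^p)^{1/p}$ and
\[
\|f\|_{p,Q}:=\sum_{j=0}^m\ell(Q)^{j-m}\av{\nabla^jf}_{p,Q},\qquad
|P|_Q:=\ell(Q)^{-m}\av{P}_{2,Q}\quad(P\in\PP).
\]
Given a closed set $E\subseteq\R^n$, the $L^p$-capacity of $P\in\PP$ in $Q$ is
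\begin{equation}\label{Gamma}
\Gamma_p(P,Q):=\inf\big\{\|P-v\|_{p,Q}:\ v\in\Cc(\R^n\setminus E)\big\}.
\end{equation}
It measures the cost of modifying $P$ so that it vanishes near $E$.

\begin{definition}\label{DefC}
Let $1<p<q<\infty$. A closed set $E$ satisfies {\tt condition $(C_{p,q})$} in an
open set $\OO$ if there is $\ell_*\in(0,1]$ with the following property. For every
$\eta>0$ there exists $\gamma>0$ such that
\begin{equation}\label{C}
\Gamma_p(P,2Q)\leq\gamma|P|_Q\ \Longrightarrow\ \Gamma_q(P,Q)\leq\eta|P|_Q
\end{equation}
for all $P\in\PP$ and all cubes $Q$ with $\ell(Q)\leq\ell_*$ and $2Q\subseteq\OO$.

A pair $(\Omega,D)$ as in \eqref{hyp} satisfies $(C_{p,q})$ if this holds for both
of the choices
\begin{equation}\label{pairs}
\begin{array}{ll}
E=\R^n\setminus\Omega, & \OO=\{x:\,\dist(x,N)>\rho/4\},\\[2pt]
E=D, & \OO=\{x:\,\dist(x,N)<\rho/2\},
\end{array}
\end{equation}
where $\rho$ is the localization radius from \eqref{loc} below.
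\end{definition}

For the Dirichlet problem this just means that $\R^n\setminus\Omega$ satisfies
$(C_{p,q})$ in $\R^n$. Call $\{V_p\}_{p\in I}$ a complex, respectively real,
{\it interpolation scale} if $[V_{p_0},V_{p_1}]_\theta=V_p$, respectively
$(V_{p_0},V_{p_1})_{\theta,p}=V_p$, whenever $p_0,p_1\in I$, $0<\theta<1$ and
$1/p=(1-\theta)/p_0+\theta/p_1$. Our main result is the following.

\begin{theorem}[Well-posedness criterion]\label{Main}
Assume \eqref{hyp}. Then the following are equivalent.
\begin{enumerate}[(i)]
\item For every coercive system of order $2m$ there exists $p_*>2$ such that the
mixed problem is well-posed in $W^{m,p}$ whenever $p_*'<p<p_*$.
\item For one coercive system of order $2m$ and one $q\in(2,\infty)$, the mixed
problem is well-posed in $W^{m,q}$ and in $W^{m,q'}$.
\item $\{V_p\}$ is a complex interpolation scale on some open interval containing $2$.
\item $\{V_p\}$ is a real interpolation scale on some open interval containing $2$.
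\item $(\Omega,D)$ satisfies $(C_{2,q})$ for some $q>2$.
\item There exist $1<p<2<q<\infty$, $\theta\in(0,1)$ and $C>0$ such that, for both
choices in \eqref{pairs}, all $P\in\PP$, and all sufficiently small cubes $Q$ with
$2Q\subseteq\OO$,
\begin{equation}\label{power}
\Gamma_q(P,Q)\leq C\,\Gamma_p(P,2Q)^\theta\,|P|_Q^{1-\theta}.
\end{equation}
\end{enumerate}
\end{theorem}

If the form $\mathfrak a$ is Hermitian, the two requirements in $(ii)$ are dual to
each other. Thus well-posedness for one self-adjoint system and one exponent
$p\neq2$ implies well-posedness near $p=2$ for all systems of the same order. When
these conditions fail, $p=2$ is the only exponent of well-posedness for every
self-adjoint system. The sufficiency part comes from the next theorem, which is
not tied to the exponent $2$.

\begin{theorem}[Interpolation]\label{Interp}
Assume \eqref{hyp}, let $1<p<q<\infty$, and suppose that either $(\Omega,D)$
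satisfies $(C_{p,q})$, or $D$ satisfies $(C_{p,q})$ in $\R^n$. Then there exists
$p_-\in(1,p)$ such that $\{V_s\}_{p_-<s<q}$ is both a real and a complex
interpolation scale.
\end{theorem}

For second order systems the criterion involves only the usual capacities. Set
$c_p(E,Q):=\ell(Q)^{p-n}{\rm cap}_p(E\cap\overline Q,2Q)$, where ${\rm cap}_p(K,2Q)$
is the infimum of $\int|\nabla w|^p$ over all $w\in\Cc(2Q)$ equal to $1$ near $K$.

\begin{corollary}\label{CorOne}
If $m=1$, the conditions of Theorem~\ref{Main} hold if and only if there exist
$q>2$ and $\theta,C>0$ such that
\begin{equation}\label{one}
c_q(E,Q)\leq C\,c_2(E,2Q)^\theta
\end{equation}
for both choices in \eqref{pairs} and all sufficiently small cubes with $2Q\subseteq\OO$.
\end{corollary}

\begin{corollary}\label{CorPlane}
If $n=2$ and $D=\partial\Omega$ then, for any $m$, the conditions of
Theorem~\ref{Main} hold if and only if $\R^2\setminus\Omega$ is uniformly perfect.
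\end{corollary}

Corollary~\ref{CorAhl} revisits the Ahlfors regular sets of \cite{BMMM}, now of
any dimension $d\in(0,n)$. It shows that for $m\geq2$ size alone does not decide
the matter. For the biharmonic operator, a ball in $\R^3$ with a segment removed
fails the criterion, whereas a ball with a suitable Cantor set of dimension one
removed satisfies it. We do not address the value of $p_*$, nor Neumann parts
more general than those in \eqref{hyp}.

The usual route through reverse H\"older inequalities for the gradient is not
available here. The harmonic functions $1-t/|x|$ outside $B(0,t)\subseteq\R^3$
satisfy no such inequality uniformly as $t\to0$, although arbitrarily small holes
are compatible with \eqref{one}. Our main tool is instead a maximal inequality of
Hardy type, Theorem~\ref{Max}. For $m=1$ it is a relative of the Fefferman--Phong
inequality \cite{Fef}. For $m\geq2$ the set $E$ may obstruct some polynomials and
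not others, in a way that varies with position and scale, and we argue by
downward induction on the number of unobstructed directions in $\PP$. The maximal
inequality feeds a Calder\'on--Zygmund decomposition of the kind used in
\cite{DS} and \cite{ABHR}, and this gives interpolation for exponents $s>p$ with a
constant of order $(s-p)^{-1/p}$. Since this grows more slowly than $(s-p)^{-1}$,
the quantitative form of Shneiberg's theorem carries the result past $p$. A gain
of this sort also underlies the arguments of A.\,Wannebo \cite{Wan} and of
S.\,Keith and X.\,Zhong \cite{KZ}.

The paper is organized as follows. Background material is gathered in
\S\,\ref{S2}. The maximal inequality is proved in \S\,\ref{S3} and the
decomposition in \S\,\ref{S4}. Theorem~\ref{Interp} is proved in \S\,\ref{S5} and
Theorem~\ref{Main} in \S\,\ref{S6}. In \S\,\ref{S7} the criterion is tested on
concrete classes of sets.

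\section{Polynomial capacities and Jones' extension operator}\label{S2}

Cubes have sides parallel to the axes, and $\lambda Q$ is the open concentric
dilate of $Q$. We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on the
fixed data. Let $\MM$ be the uncentered maximal operator over open cubes, and
$\MM_pf:=(\MM|f|^p)^{1/p}$. For a closed set $E$ abbreviate
$W^{m,p}_E:=W^{m,p}_E(\R^n)$. A compactly supported element of $W^{m,q}_E$ belongs
to $W^{m,p}_E$ for $1\leq p\leq q$, as one sees by multiplying approximating
functions by a cutoff.

Let $\pi_Q$ be the $L^2(Q)$-orthogonal projection onto $\PP$, which extends to
$L^1(Q)$. The next lemma is a direct consequence of the definitions, the
equivalence of norms on $\PP$, and the Poincar\'e inequality on cubes.

\begin{lemma}\label{Basic}
Let $E$ be closed, $1\leq p<\infty$, $P\in\PP$, and let $R\subseteq Q$ be cubes.
\begin{enumerate}[(1)]
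\item $\Gamma_p(\cdot,Q)$ is a seminorm on $\PP$, is nondecreasing in $p$, and
vanishes if $E\cap\overline Q=\emptyset$. Also
$\Gamma_p(P,Q)\leq\|P\|_{p,Q}\approx|P|_Q$. In \eqref{Gamma} one may let $v$ range
over $W^{m,s}_E$ for any $s\in[p,\infty)$.
\item For some $C_1\geq1$ depending only on $n$ and $m$,
\[
|P|_Q\leq C_1\frac{\ell(R)}{\ell(Q)}|P|_R,\qquad
|P|_R\leq C_1\Big(\frac{\ell(Q)}{\ell(R)}\Big)^m|P|_Q.
\]
\item If $\ell(Q)\lesssim\ell(R)$, then $\Gamma_p(P,R)\lesssim\Gamma_p(P,Q)$,
$|\pi_Rf|_R\lesssim\|f\|_{1,Q}$, and
\[
\|f-\pi_Rf\|_{p,Q}\lesssim\av{\nabla^mf}_{p,Q},\qquad
\|f\|_{p,Q}\lesssim\av{\nabla^mf}_{p,Q}+\|f\|_{1,Q}.
\]
In particular, $\Gamma_p(\pi_Rv,Q)\lesssim\av{\nabla^mv}_{p,Q}$ for $v\in W^{m,p}_E$.
\end{enumerate}
\end{lemma}

The first estimate in $(2)$ reflects the fact that $\deg P\leq m-1$. The small
factor in it will be essential.

\begin{lemma}\label{Hardy}
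Let $E$ be closed and $1<p<\infty$.
\begin{enumerate}[(1)]
\item If $n/p\notin\{1,\dots,m\}$ and $E\cap2Q\neq\emptyset$, then
$\|v\|_{p,Q}\lesssim|Q|^{-1/p}\|\nabla^mv\|_{L^p(\R^n)}$ for all $v\in W^{m,p}_E$.
\item If $h\in W^{m,\infty}(\R^n)$ has compact support and $\nabla^jh=0$ on $E$
for $j\leq m-1$, then $h\in W^{m,p}_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(1)$ we may assume that $0\in E\cap2Q$ and $v\in\Cc(\R^n\setminus\{0\})$.
Hardy's inequality
$\||x|^{-i}f\|_{L^p}\lesssim\||x|^{1-i}\nabla f\|_{L^p}$ holds on
$\Cc(\R^n\setminus\{0\})$ when $ip\neq n$. By iteration,
$\||x|^{j-m}\nabla^jv\|_{L^p}\lesssim\|\nabla^mv\|_{L^p}$ for $j\leq m$, and
$|x|\lesssim\ell(Q)$ on $Q$.

For $(2)$, let $\zeta_t$ be a smooth function equal to $1$ near $E$, supported in
the $t$-neighborhood of $E$, with $|\nabla^j\zeta_t|\lesssim t^{-j}$. Since
$|\nabla^jh|\lesssim\dist(\cdot,E)^{m-j}$, the derivatives of $\zeta_th$ of order at
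most $m$ are uniformly bounded. They vanish a.e.\ on $E$, so $\zeta_th\to0$ in
$W^{m,p}$ as $t\to0$. Finally, $(1-\zeta_t)h\in W^{m,p}_E$ by mollification.
\end{proof}

Following \cite[Definition~3.4]{BMMM}, $\Omega$ is locally an
$(\varepsilon,\delta)$-domain near $N$ if there are a number $\rho\in(0,1]$, a locally
finite family of open sets $O_j$ with bounded overlap, and $(\varepsilon,\delta)$-domains
$\Omega_j$ in the sense of P.\,Jones \cite{Jon}, whose components have diameters
uniformly bounded below, such that
\begin{equation}\label{loc}
O_j\cap\Omega=O_j\cap\Omega_j\ \text{ for all }j,\quad\text{and each }
B(x,\rho),\ x\in N,\ \text{lies in some }O_j.
\end{equation}
This hypothesis enters only through the following results; see \cite{Jon} and
\cite[Theorems~2.1, 2.4 and 3.7]{BMMM}.

\begin{theorem}[Extension operators]\label{Ext}
Assume \eqref{hyp}.
\begin{enumerate}[(1)]
\item For each $j$, Jones' linear extension operator $\Lambda_j$ maps
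$W^{m,p}(\Omega_j)$ into $W^{m,p}(\R^n)$ for all $p\in[1,\infty]$, with bounds
independent of $j$, and $\overline{\Omega_j}\cap\supp\Lambda_ju=\supp u$.
\item There is a linear extension operator $\mathfrak E$ which maps $V_p$ boundedly
into $W^{m,p}_D(\R^n)$ for all $p\in[1,\infty)$.
\end{enumerate}
\end{theorem}

We also need the theorem of I.\,Shneiberg \cite{Shn}, in the quantitative form of
\cite[Theorem~A.1]{ABES}.

\begin{theorem}[Shneiberg's theorem]\label{Shn}
Let $S$ be a linear map between two interpolation couples of Banach spaces, with
$\|S\|_{X_i\to Y_i}\leq L$ for $i=0,1$. Suppose that for some
$\vartheta_*\in(0,1)$ and $k>0$ one has
$\|Sx\|_{[Y_0,Y_1]_{\vartheta_*}}\geq k\|x\|_{[X_0,X_1]_{\vartheta_*}}$ for all $x$.
Then $S:[X_0,X_1]_\vartheta\to[Y_0,Y_1]_\vartheta$ is bounded below whenever
\[
|\vartheta-\vartheta_*|\leq c\,\min\{\vartheta_*,1-\vartheta_*\}\,\frac{k}{k+L},
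\]
where $c>0$ is an absolute constant. If $S$ is invertible at $\vartheta_*$, then it
is invertible for these $\vartheta$.
\end{theorem}

\section{A maximal inequality for polynomial capacities}\label{S3}

In this section and the next, $1<p<q<\infty$, the closed set $E$ satisfies
$(C_{p,q})$ in $\OO$, and $F$ is a compact subset of $\OO$. Fix $\ell_0>0$ with
$3\ell_0\leq\ell_*$ and $6\sqrt n\,\ell_0<\dist(F,\R^n\setminus\OO)$. Let $\DD$ be the
family of cubes $4^{-k}\ell_0(z+[0,1)^n)$ with $k\geq0$ and $z\in\mathbb Z^n$. We
write $\widehat R$ for the parent of $R$, and $\DD(Q)$ for the family of cubes of
$\DD$ contained in $Q$. Note that $6R\subseteq3\widehat R$. Our aim is to estimate
\[
\mathcal Nu(x):=\sup_{x\in R\in\DD}\Gamma_q(\pi_Ru,3R).
\]

\begin{theorem}[Maximal inequality]\label{Max}
For each $s_1\in(p,q)$ there is $C$ such that
\[
\|\mathcal Nu\|_{L^s(\R^n)}\leq C(s-p)^{-1/p}\,\|u\|_{W^{m,s}(\R^n)}
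\]
whenever $p<s\leq s_1$ and $u\in W^{m,q}_E$ is supported in $F$.
\end{theorem}

For the rest of the section, all cubes of $\DD$ are understood to lie in a cube of
$\DD$ of side-length $\ell_0$ which meets $F$. Set
\[
A_R(P):=\Gamma_p(P,6R),\qquad B_R(P):=\Gamma_q(P,3R).
\]
By $(C_{p,q})$, for every $\eta>0$ there is $\gamma=\gamma(\eta)\in(0,1)$ such that
\begin{equation}\label{AB}
A_R(P)\leq\gamma|P|_R\ \Longrightarrow\ B_R(P)\leq\eta|P|_R.
\end{equation}

A {\it field} on $Q\in\DD$ is a family ${\bf u}=(u_R)_{R\in\DD(Q)}$ of elements of
$\PP$. On fields we consider the seminorms
\[
a_R({\bf u}):=A_R(u_R)+|u_R-u_{\widehat R}|_R\quad(R\neq Q),\qquad
a_Q({\bf u}):=0,\qquad b_R({\bf u}):=B_R(u_R).
\]
Parts $(1)$ and $(3)$ of Lemma~\ref{Basic} give
\begin{equation}\label{step}
b_R\leq C\,(b_{\widehat R}+a_R)\qquad(R\neq Q).
\end{equation}
Part $(2)$, applied to a telescoping sum, gives a convergent geometric series and
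hence
\begin{equation}\label{tele}
|u_R-u_Q|_Q\leq C_2\max_{R\subseteq S\subseteq Q}a_S({\bf u}),
\end{equation}
where $C_2\geq1$ and $S$ runs over $\DD$.

\begin{lemma}\label{Lift}
Let $Q\in\DD$, $P\in\PP$ and $t>B_Q(P)$. There is a field ${\bf v}$ on $Q$ with
$v_Q=P$ such that, for every $\lambda>0$, the cubes $R\in\DD(Q)$ with
$a_R({\bf v})+b_R({\bf v})>\lambda$ cover a set of measure at most $C(t/\lambda)^q|Q|$.
\end{lemma}

\begin{proof}
Choose $\psi\in\Cc(\R^n\setminus E)$ with $\|P-\psi\|_{q,3Q}<t$. Put
$v_R:=\pi_R\psi$ for $R\neq Q$, and $h:=|\nabla^m\psi|{\bf 1}_{3Q}$. Since
$\nabla^mP=0$, we have $\av{h}_{q,3Q}<t$. Let $R\neq Q$, so that $6R\subseteq3Q$. By
Lemma~\ref{Basic}$(3)$, $A_R(v_R)+B_R(v_R)\lesssim\av h_{q,6R}$. Moreover,
$|v_R-v_{\widehat R}|_R\lesssim\av h_{q,\widehat R}$ if $\widehat R\neq Q$, while
$|v_R-P|_R=|\pi_R(\psi-P)|_R\lesssim t$ if $\widehat R=Q$. Thus
$a_R+b_R\lesssim t+\MM_qh$ on $R$, and this also holds for $R=Q$. The weak type
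estimate for $\MM$ finishes the proof.
\end{proof}

A {\it tree} with top $Q$ is a family $\TT\subseteq\DD(Q)$ which contains $Q$ and,
along with any $R$, all cubes of $\DD$ between $R$ and $Q$. For a field on $Q$ put
\[
a^*_\TT(x):=\sup_{x\in R\in\TT}a_R,\qquad b^*_\TT(x):=\sup_{x\in R\in\TT}b_R.
\]
Let $\nu:=\dim\PP$ and $\kappa:=1/(2C_2)$.

\begin{definition}
Let $d\geq0$ be an integer. A cube $R$ is {\tt $(d,\eta)$-light} if
$B_R\leq\eta|\cdot|_R$ on some $d$-dimensional subspace of $\PP$. A {\tt $d$-frame}
on a tree $\TT$ with top $Q$ is a linear map $P\mapsto{\bf v}(P)$, from a
$d$-dimensional subspace $\VV\subseteq\PP$ to fields on $Q$, such that $v_Q(P)=P$ and
\[
a_R({\bf v}(P))+b_R({\bf v}(P))\leq\kappa|P|_Q\qquad\text{for all }R\in\TT,\ P\in\VV.
\]
\end{definition}

For a $d$-frame, \eqref{tele} gives $|v_R(P)-P|_Q\leq\frac12|P|_Q$. Hence, for
$R\in\TT\setminus\{Q\}$, the space $\VV_R:=\{v_R(P):P\in\VV\}$ has dimension $d$, and
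\begin{equation}\label{frame}
A_R(e)+B_R(e)\leq2|e|_Q\qquad\text{for all }e\in\VV_R.
\end{equation}

\begin{lemma}\label{Frames}
If $R$ is $(d,\eta)$-light and $\eta\leq\kappa/\nu$, there is a tree $\TT(R)$ with top
$R$ which carries a $d$-frame and is such that the cubes of $\DD(R)\setminus\TT(R)$
cover a set of measure at most $C_3\eta^q|R|$. Here $C_3$ is independent of $\eta$.
\end{lemma}

\begin{proof}
Take a basis $P^1,\dots,P^d$ of the subspace in question which is orthonormal for
$|\cdot|_R$. Let ${\bf v}^i$ be the field given by Lemma~\ref{Lift} for $P^i$ with
$t=2\eta$, and extend $P^i\mapsto{\bf v}^i$ linearly. Let $\TT(R)$ consist of the
$S\in\DD(R)$ such that $a_{S'}({\bf v}^i)+b_{S'}({\bf v}^i)\leq\kappa/\nu$ for all $i$
and all $S'\in\DD$ with $S\subseteq S'\subseteq R$. This tree has the stated properties.
\end{proof}

The next proposition is the main step. Only the case $d=0$ will be used, and every
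tree carries a $0$-frame.

\begin{proposition}\label{Ind}
Fix $1\leq r_0<r_1<\dots<r_\nu<\sigma<q$. For each $d\in\{0,\dots,\nu\}$ there is a
constant $K_d$ such that, for every finite tree $\TT$ with top $Q$ which carries a
$d$-frame, and every field on $Q$,
\begin{equation}\label{ind}
\av{b^*_\TT}_{r_d,Q}\leq K_d\big(\av{a^*_\TT}_{\sigma,Q}+b_Q\big).
\end{equation}
\end{proposition}

\begin{proof}
We use downward induction on $d$. Let ${\bf u}$ be the field, and let ${\bf v}$ be
given by Lemma~\ref{Lift} for $P=u_Q$ and some $t>b_Q({\bf u})$. Since $\sigma<q$,
both $\av{a^*_\TT({\bf v})}_{\sigma,Q}$ and $\av{b^*_\TT({\bf v})}_{\sigma,Q}$ are
$\lesssim t$. It therefore suffices to prove \eqref{ind} for ${\bf u}-{\bf v}$ and to
let $t\downarrow b_Q({\bf u})$. In other words, we may assume that $u_Q=0$. Write
$a^*:=a^*_\TT$ and $\alpha_R:=\max_{R\subseteq S\subseteq Q}a_S$. For $R\in\TT$ we then have
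\begin{equation}\label{alpha}
\alpha_R\leq a^*\ \text{ on }R,\qquad |u_R|_Q\leq C_2\alpha_R.
\end{equation}
Let $\eta\in(0,\kappa/\nu]$ be a number to be chosen, and call a cube {\it light} if
it is $(d+1,\eta)$-light. Constants which depend on $\eta$ are written $C_\eta$.

\smallskip\noindent
{\it Step 1. If $R\in\TT$ is not light, then $b_R\leq C_\eta\alpha_R$.}
Let $\gamma=\gamma(\eta)$ be as in \eqref{AB}. If $\ell(R)/\ell(Q)>\gamma/(8C_1)$, then
$b_R\lesssim|u_R|_R\leq C_\eta|u_R|_Q$, and \eqref{alpha} applies. Otherwise
$R\neq Q$, and Lemma~\ref{Basic}$(2)$ gives
\begin{equation}\label{deep}
2|P|_Q\leq\tfrac\gamma4|P|_R\qquad\text{for all }P\in\PP.
\end{equation}
By \eqref{frame}, $A_R\leq\frac\gamma4|\cdot|_R$ on $\VV_R$. Write $u_R=e+w$, with
$e\in\VV_R$ and $w$ orthogonal to $\VV_R$ with respect to $|\cdot|_R$. We claim that
$A_R(w)\geq\frac\gamma2|w|_R$. If not, then $w\neq0$ and $A_R\leq\gamma|\cdot|_R$ on the
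$(d+1)$-dimensional space $\VV_R\oplus\mathbb Cw$, so that $R$ is light by \eqref{AB}.
This proves the claim. Next, \eqref{frame}, \eqref{alpha} and \eqref{deep} give
\[
A_R(e)+B_R(e)\leq2|u_R|_Q+2|w|_Q\leq2C_2\alpha_R+\tfrac\gamma4|w|_R.
\]
Consequently,
\[
\tfrac\gamma2|w|_R\leq A_R(u_R)+A_R(e)\leq(1+2C_2)\alpha_R+\tfrac\gamma4|w|_R.
\]
Thus $|w|_R\leq C_\eta\alpha_R$, and $b_R\leq B_R(e)+C|w|_R\leq C_\eta\alpha_R$.

If $d=\nu$, no cube is light, and Step~1 already proves \eqref{ind}. From now on
let $d<\nu$, and assume the proposition for $d+1$.

\smallskip\noindent
{\it Step 2. Grouping the light cubes.}
For a light cube $R\in\TT$ put $\TT_R:=\TT\cap\TT(R)$, with $\TT(R)$ from
Lemma~\ref{Frames}. This is a finite tree with top $R$ which carries a
$(d+1)$-frame. Let $\GG(R)$ consist of the maximal cubes among the light cubes of
$\TT$ which lie in $R$ and do not belong to $\TT_R$. They are disjoint proper
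subcubes of $R$, and
\begin{equation}\label{pack}
\sum_{R'\in\GG(R)}|R'|\leq\tau|R|,\qquad\tau:=C_3\eta^q.
\end{equation}
Let $\GG_1$ be the family of maximal light cubes of $\TT$, and let
$\GG_{k+1}:=\bigcup_{R\in\GG_k}\GG(R)$. Every light cube of $\TT$ belongs to $\TT_R$,
where $R$ is the smallest cube of $\bigcup_k\GG_k$ containing it. By Step~1,
\begin{equation}\label{split}
b^*_\TT\leq C_\eta a^*+\sup_k\sup_{R\in\GG_k}b^*_{\TT_R}{\bf 1}_R.
\end{equation}
A cube $R\in\GG_1$ either equals $Q$ or has a parent in $\TT$ which is not light. So
$b_R\leq C_\eta\alpha_R$, by \eqref{step} and Step~1. Similarly, the parent of a cube
$R'\in\GG(R)$ either belongs to $\TT_R$ or is not light. Hence
\begin{equation}\label{restart}
b_{R'}\leq C_\eta\alpha_{R'}+C\inf_{R'}b^*_{\TT_R},
\end{equation}
where $C$ does not depend on $\eta$.

\smallskip\noindent
{\it Step 3. Summation.}
Write $r:=r_d$ and $\bar r:=r_{d+1}$, and set
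\[
X_k:=\sum_{R\in\GG_k}|R|\,b_R^r,\qquad Y_k:=\sum_{R\in\GG_k}|R|\,\av{a^*}_{\sigma,R}^r.
\]
The cubes of $\GG_k$ are disjoint and have total measure at most $\tau^{k-1}|Q|$. By
H\"older's inequality,
\begin{equation}\label{Yk}
Y_k\leq\tau^{(k-1)(1-r/\sigma)}\,|Q|\,\av{a^*}_{\sigma,Q}^r.
\end{equation}
The induction hypothesis, applied to $\TT_R$, gives
\begin{equation}\label{IH}
\av{b^*_{\TT_R}}_{\bar r,R}\leq K_{d+1}\big(\av{a^*}_{\sigma,R}+b_R\big).
\end{equation}
By \eqref{pack} and H\"older's inequality,
\[
\sum_{R'\in\GG(R)}|R'|\big(\inf_{R'}b^*_{\TT_R}\big)^r
\leq\tau^{1-r/\bar r}\,|R|\,\av{b^*_{\TT_R}}_{\bar r,R}^r.
\]
Since $\alpha_R\leq\av{a^*}_{\sigma,R}$, we obtain $X_1\leq C_\eta Y_1$ and, from
\eqref{restart} and \eqref{IH},
\[
X_{k+1}\leq C_\eta Y_{k+1}+CK_{d+1}^r\,\tau^{1-r/\bar r}(X_k+Y_k).
\]
Neither $C$ nor $K_{d+1}$ depends on $\eta$. We now fix $\eta$ so small that
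$\tau\leq\frac12$ and $CK_{d+1}^r\tau^{1-r/\bar r}\leq\frac12$. All sums are finite, so
\eqref{Yk} yields $\sum_k(X_k+Y_k)\lesssim|Q|\av{a^*}_{\sigma,Q}^r$. Finally,
\eqref{split} and \eqref{IH} give
\[
\int_Q(b^*_\TT)^r\lesssim\int_Q(a^*)^r+\sum_k(X_k+Y_k)
\lesssim|Q|\,\av{a^*}_{\sigma,Q}^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Max}]
The function $\mathcal Nu$ vanishes on those cubes of side-length $\ell_0$ which do
not meet $F$. Let $Q$ be one of the others, and consider the field $u_R:=\pi_Ru$.
Let $a^*$ and $b^*$ be its maximal functions over the first $k$ generations of
$\DD(Q)$. By Lemma~\ref{Basic},
\begin{equation}\label{astar}
a^*\lesssim\MM_p(\nabla^mu)\ \text{ on }Q,\qquad b_Q\lesssim\|u\|_{1,Q}.
\end{equation}
Fix exponents as in Proposition~\ref{Ind} with $r_0>s_1$. Let $\lambda>b_Q$ and
$L\geq1$. Let $R$ be a maximal cube of the first $k$ generations with $b_R>\lambda$.
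If $R$ meets $\{a^*\leq\lambda\}$, then $b_R\lesssim\lambda$ by \eqref{step}. In that
case the subcubes of $R$ in the first $k$ generations which meet $\{a^*\leq\lambda\}$
form a tree with top $R$, on which $a_S\leq\lambda$. Proposition~\ref{Ind} with $d=0$
and Chebyshev's inequality give
\[
|\{x\in R:\,b^*(x)>L\lambda,\ a^*(x)\leq\lambda\}|\leq CL^{-r_0}|R|.
\]
Summing over $R$, we get
\[
|\{b^*>L\lambda\}|\leq CL^{-r_0}|\{b^*>\lambda\}|+|\{a^*>\lambda\}|
\qquad\text{for }\lambda>b_Q.
\]
Choose $L$ with $CL^{s_1-r_0}\leq\frac12$ and integrate against $s\lambda^{s-1}d\lambda$.
Since $b^*$ is bounded, we may absorb the first term on the right and obtain
$\int_Q(b^*)^s\lesssim\int_Q(a^*)^s+|Q|\,b_Q^s$, uniformly for $p<s\leq s_1$. Now insert
\eqref{astar}, let $k\to\infty$, and sum over $Q$. The theorem follows from the bound
$\|\MM_pf\|_{L^s}\lesssim(s-p)^{-1/p}\|f\|_{L^s}$.
\end{proof}

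\section{Decomposition of Sobolev functions with partially vanishing traces}\label{S4}

We keep the setting of \S\,\ref{S3}, and write $Du:=\sum_{j\leq m}|\nabla^ju|$.

\begin{lemma}[Calder\'on--Zygmund decomposition]\label{CZ}
Let $u\in W^{m,q}_E$ be supported in $F$, and put $H:=\MM(\mathcal Nu+Du)$. For every
$\lambda>0$ there exists $g\in W^{m,q}_E$ such that $u-g\in W^{m,1}_E$ and
\[
\|u-g\|_{W^{m,1}(\R^n)}\lesssim\lambda\,|\{H>\lambda\}|,\qquad
\|g\|_{W^{m,q}(\R^n)}\lesssim\|\min\{H,\lambda\}\|_{L^q(\R^n)}.
\]
\end{lemma}

\begin{proof}
The set $U:=\{H>\lambda\}$ is open, and it has finite measure by Theorem~\ref{Max}.
Let $\{W_i\}$ be a Whitney decomposition of $U$, with side-lengths $\ell_i$. The cubes
$W_i^*:=\frac98W_i$ lie in $U$ and have bounded overlap, and two of them can meet
only if their sizes are comparable. Let $\varphi_i\in\Cc(W_i^*)$ be a partition of
unity on $U$ with $|\nabla^j\varphi_i|\lesssim\ell_i^{-j}$. Choose $x_i\notin U$ with
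$\dist(x_i,W_i)\lesssim\ell_i$. The average of $\mathcal Nu+Du$ over any cube
containing $x_i$ is at most $\lambda$.

Call $i$ {\it small} if $\ell_i\leq c\,\ell_0$, and {\it large} otherwise. Here
$c=c(n)\in(0,1)$ is chosen so that for each small $i$ there is $S_i\in\DD$ with
$x_i\in S_i$, $W_i^*\subseteq3S_i$ and $\ell(S_i)\approx\ell_i$. For small $i$ put
$P_i:=\pi_{S_i}u$. Since $\Gamma_q(P_i,3S_i)\leq\av{\mathcal Nu}_{1,S_i}\leq\lambda$,
there is $v_i\in\Cc(\R^n\setminus E)$ with $\|P_i-v_i\|_{q,3S_i}\leq2\lambda$. For large
$i$ put $P_i:=v_i:=0$. For small $i$, Lemma~\ref{Basic}$(3)$ gives
\begin{equation}\label{cz1}
\|u-P_i\|_{1,W_i^*}+\|P_i-v_i\|_{q,W_i^*}\lesssim\lambda,\qquad
\sup_{W_i^*}DP_i\lesssim\av{Du}_{1,3S_i}\leq\lambda.
\end{equation}
Moreover,
\begin{equation}\label{cz2}
|P_i-P_k|_{W_i}\lesssim\lambda\qquad\text{whenever }W_i^*\cap W_k^*\neq\emptyset.
\end{equation}
If both indices are small, this follows from the Poincar\'e inequality on a cube of
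size comparable to $\ell_i$ which contains $S_i\cup S_k$. If exactly one is small,
then $\ell_i\approx\ell_k\approx\ell_0$, and it follows from the last estimate in
\eqref{cz1}.

The functions $f_i:=\varphi_i(u-v_i)$ belong to $W^{m,1}_E\cap W^{m,q}_E$ and satisfy
\[
\|f_i\|_{W^{m,1}}\lesssim\lambda|W_i|,\qquad
\|f_i\|^q_{W^{m,q}}\lesssim\int_{W_i^*}(Du)^q+\lambda^q|W_i|.
\]
For small $i$ this follows from \eqref{cz1} and Lemma~\ref{Basic}$(3)$. For large $i$
it follows from $Df_i\lesssim Du$ and $\av{Du}_{1,W_i^*}\lesssim\lambda$. By bounded
overlap, $\sum_if_i$ converges both in $W^{m,1}_E$ and in $W^{m,q}_E$. Put
$g:=u-\sum_if_i$. The first estimate of the lemma is now clear.

Almost everywhere outside $U$ we have $Dg=Du\leq H\leq\lambda$. On $W_i$ we have
\[
g=P_i+\sum_k\varphi_k\big((v_k-P_k)+(P_k-P_i)\big).
\]
This vanishes unless $W_i^*$ meets some $W_k^*$ with $k$ small, in which case
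$\ell_i\lesssim1$. Hence \eqref{cz1} and \eqref{cz2} give
$\av{Dg}_{q,W_i}\lesssim\lambda$, and the second estimate follows.
\end{proof}

For $1<s<q$ define $\theta(s)\in(0,1)$ by $1/s=1-\theta(s)+\theta(s)/q$, and set
\[
Y_s=Y_s(E):=\big(W^{m,1}_E,W^{m,q}_E\big)_{\theta(s),s},
\]
with the norm given by the $K$-method.

\begin{corollary}\label{Kest}
For each $s_1\in(p,q)$ there is $C$ such that
$\|u\|_{Y_s}\leq C(s-p)^{-1/p}\|u\|_{W^{m,s}(\R^n)}$ whenever $p<s\leq s_1$ and
$u\in W^{m,q}_E$ is supported in $F$.
\end{corollary}

\begin{proof}
Let $u\neq0$, and let $H^*$ be the decreasing rearrangement of $H$. Given $t>0$, put
$\tau:=t^{q'}$ and apply Lemma~\ref{CZ} with $\lambda=H^*(\tau)>0$. Since
$|\{H>\lambda\}|\leq\tau$, we obtain
\[
t^{-\theta(s)}K(t,u)\lesssim\tau^{1/s}H^*(\tau)
+\tau^{1/s-1/q}\Big(\int_\tau^\infty(H^*)^q\Big)^{1/q}.
\]
The $L^s(d\tau/\tau)$ norm of the first term is $\|H\|_{L^s}$. With $h_j:=H^*(2^j)$, the
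$s$-th power of the norm of the second term is at most a constant times
\[
\sum_k2^{k(1-s/q)}\Big(\sum_{j\geq k}2^jh_j^q\Big)^{s/q}
\leq\sum_k2^{k(1-s/q)}\sum_{j\geq k}2^{js/q}h_j^s\lesssim\|H\|_{L^s}^s,
\]
uniformly for $s\leq s_1$. The maximal theorem and Theorem~\ref{Max} finish the proof.
\end{proof}

\section{Interpolation results}\label{S5}

We first extend the estimate of Corollary~\ref{Kest} to exponents slightly below $p$.

\begin{proposition}[Self-improvement]\label{Self}
Let $E$ satisfy $(C_{p,q})$ in $\OO$, and let $F\subseteq\OO$ be compact. There exists
$p_-\in(1,p)$ such that, for each $s\in(p_-,q)$, one has
$\|u\|_{Y_s}\leq C_s\|u\|_{W^{m,s}(\R^n)}$ for all $u\in W^{m,q}_E$ supported in $F$.
\end{proposition}

\begin{proof}
By Corollary~\ref{Kest}, it suffices to treat the $s$ in some neighborhood of $p$. Fix
$1<s_0<p<s_1<q$. For $s_0<s<s_1$ define $\vartheta(s)$ by
$1/s=(1-\vartheta(s))/s_0+\vartheta(s)/s_1$, and put
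$Z_s:=[Y_{s_0},Y_{s_1}]_{\vartheta(s)}$. By reiteration \cite[Theorem~4.7.2]{BL},
$Z_s=Y_s$ with equivalent norms. We need the additional fact that
\begin{equation}\label{unif}
\|u\|_{Z_s}\leq C\|u\|_{Y_s}\quad\text{with $C$ independent of }s\in(s_0,s_1).
\end{equation}
To see this, let $\lambda_s$ be the space of sequences $(u_j)_{j\in\mathbb Z}$ in
$W^{m,1}_E\cap W^{m,q}_E$ normed by $\|(2^{-j\theta(s)}J(2^j,u_j))_j\|_{\ell^s}$, where
$J$ is Peetre's $J$-functional. These are weighted $\ell^s$-sums of fixed Banach
spaces, and $\theta(s)$ is affine in $1/s$. Hence
$[\lambda_{s_0},\lambda_{s_1}]_{\vartheta(s)}=\lambda_s$ isometrically. Summation maps
$\lambda_{s_i}$ boundedly into $Y_{s_i}$, so it maps $\lambda_s$ into $Z_s$ with a uniform
bound. By the fundamental lemma \cite[Lemma~3.3.2]{BL}, every $u\in Y_s$ is the sum of a
sequence whose $\lambda_s$-norm is at most an absolute constant times $\|u\|_{Y_s}$. This
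proves \eqref{unif}.

Choose $\chi\in\Cc(\OO)$ with $\chi=1$ on $F$, and consider the operator
\[
Su:=\big((\partial^\alpha u)_{|\alpha|\leq m},\ (1-\chi)u\big).
\]
By real interpolation, $S$ maps $Y_{s_i}$ boundedly into $L^{s_i}\oplus Y_{s_i}$ for
$i=0,1$. Let $p<s<s_1$ and $u\in W^{m,1}_E\cap W^{m,q}_E$. Apply Corollary~\ref{Kest} to
$\chi u$, with $\supp\chi$ in place of $F$. Together with \eqref{unif}, this gives
\[
\|u\|_{Z_s}\leq\|\chi u\|_{Z_s}+\|(1-\chi)u\|_{Z_s}
\leq C(s-p)^{-1/p}\,\|Su\|_{L^s\oplus Z_s},
\]
with $C$ independent of $s$. By density this holds for all $u\in Z_s$.

Theorem~\ref{Shn} now shows that, for $s>p$ close to $p$, the operator
$S:Z_t\to L^t\oplus Z_t$ is bounded below whenever
$|\vartheta(t)-\vartheta(s)|\leq c(s-p)^{1/p}$, with $c>0$ independent of $s$. On the
other hand, $|\vartheta(s)-\vartheta(p)|\lesssim s-p$. Since $p>1$, we may fix $s$ so
close to $p$ that the admissible $t$ include a neighborhood of $p$. If $u$ is supported
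in $F$, the second component of $Su$ vanishes, and the desired estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Interp}]
Put $\widetilde V_s:=(V_1,V_q)_{\theta(s),s}$. We shall prove that
\begin{equation}\label{VV}
\widetilde V_s=V_s\qquad\text{for }p_-<s<q.
\end{equation}
The theorem then follows from the reiteration theorems
\cite[Theorems~3.5.3 and 4.7.2]{BL}.

Interpolating the maps $u\mapsto\partial^\alpha u$ shows that $\widetilde V_s$ embeds
into $W^{m,s}(\Omega)$. Since $V_q\subseteq V_s$, and $V_q$ is dense in
$\widetilde V_s$, we get $\widetilde V_s\subseteq V_s$. For the converse it suffices to
show that $\|u\|_{\widetilde V_s}\lesssim\|u\|_{W^{m,s}(\Omega)}$ when $u$ is the
restriction of a function in $\Cc(\R^n\setminus D)$.

Suppose that $(\Omega,D)$ satisfies $(C_{p,q})$. Choose $\chi\in\Cc(\R^n)$ equal to $1$
where $\dist(\cdot,N)\leq\rho/3$ and supported where $\dist(\cdot,N)\leq2\rho/5$; if
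$N=\emptyset$, take $\chi=0$. Let $u_1$ be the extension of $(1-\chi)u$ by zero. It
belongs to $\Cc(\Omega)$, because $\partial\Omega=D\cup N$. Let
$u_2:=\chi\,\mathfrak Eu\in W^{m,q}_D(\R^n)$. Then $u=(u_1+u_2)|_\Omega$. The functions
$u_1$ and $u_2$ are supported in fixed compact subsets of the first and the second set
$\OO$ in \eqref{pairs}, respectively. For both choices of $E$, restriction to $\Omega$
maps $W^{m,t}_E$ boundedly into $V_t$ for all $t\in[1,\infty)$. Proposition~\ref{Self} and
Theorem~\ref{Ext}$(2)$ therefore give some $p_-<p$ such that, for $p_-<s<q$,
\[
\|u\|_{\widetilde V_s}\lesssim\|u_1\|_{Y_s(\R^n\setminus\Omega)}+\|u_2\|_{Y_s(D)}
\lesssim\|u\|_{W^{m,s}(\Omega)}.
\]
If instead $D$ satisfies $(C_{p,q})$ in $\R^n$, the same argument applies with
$\chi\in\Cc(\R^n)$ equal to $1$ on $\Omega$, so that $u_1=0$.
\end{proof}

\section{Well-posedness of mixed boundary problems for higher-order systems}\label{S6}

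We begin with the necessity of the capacitary condition.

\begin{proposition}\label{Nec}
In Theorem~\ref{Main}, condition $(ii)$ implies condition $(vi)$.
\end{proposition}

\begin{proof}
{\it Step 1. A projection.} Let $q$ be as in $(ii)$. A family
$G=(G_\alpha)_{|\alpha|\leq m}$ in $L^s(\Omega)$ defines the functional
$v\mapsto\sum_\alpha\int_\Omega G_\alpha\cdot\overline{\partial^\alpha v}$ on $V_{s'}$. For
$s\in\{q',q\}$ let $u_G\in V_s$ be its preimage under $T$. If $G\in L^q$, the two
definitions agree, because $V_q\subseteq V_{q'}$ and $T$ is injective on $V_{q'}$. By the
Riesz--Thorin theorem, $\|u_G\|_{W^{m,s}}\lesssim\|G\|_{L^s}$ for $q'\leq s\leq q$. Apply
this with $G_\alpha=\sum_\beta A_{\alpha\beta}\,\partial^\beta(fe_1)$, where $f$ is
scalar, and let $\Pi f$ be the first component of $u_G$. We obtain a linear map
$\Pi:W^{m,q}(\Omega)\to V_q$ such that
\[
\Pi f=f\ \text{ for }f\in V_q,\qquad
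\|\Pi f\|_{W^{m,s}(\Omega)}\lesssim\|f\|_{W^{m,s}(\Omega)}\ \text{ for }q'\leq s\leq q.
\]
Fix $p\in(q',2)$ with $n/p\notin\mathbb Z$, and fix $r\in(2,q)$.

\smallskip\noindent
{\it Step 2. Passage to $\R^n$.} Let $(E,\OO)$ be one of the choices in \eqref{pairs},
and let $Q$ be a cube with $2Q\subseteq\OO$ and ${\rm diam}(2Q)\leq\rho/4$. We construct a
linear map $S$, from $\Cc(2Q)$ to compactly supported functions in $W^{m,q}(\R^n)$, such that
\begin{enumerate}[(a)]
\item $\|Sf\|_{W^{m,s}}\lesssim\|f\|_{W^{m,s}}$ for $s\in\{p,q\}$, uniformly in $Q$;
\item $f-Sf\in W^{m,q}_E$;
\item $Sf=0$ if $f$ vanishes near $E$.
\end{enumerate}

If $E=\R^n\setminus\Omega$, fix a smooth function $\psi$ with bounded derivatives which
equals $1$ on $\OO$ and vanishes where $\dist(\cdot,N)<\rho/8$. Multiplication by $\psi$,
followed by extension by zero, maps $V_s$ boundedly into $W^{m,s}_E$. Let $Sf$ be $f$ minus
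the extension by zero of $\psi\,\Pi(f|_\Omega)$. Then (a)--(c) hold.

If $E=D$, choose $x\in N$ with $2Q\subseteq B(x,3\rho/4)$, and $j$ with
$B(x,\rho)\subseteq O_j$. Take $\chi\in\Cc(B(x,\rho))$ equal to $1$ on $B(x,3\rho/4)$, a
translate of a fixed function. For $u\in W^{m,s}(\Omega)$ we regard $\chi u$ as an element
of $W^{m,s}(\Omega_j)$, and put $\mathcal Eu:=\chi\Lambda_j(\chi u)$. Then $\mathcal E$ maps
$W^{m,s}(\Omega)$ boundedly into $W^{m,s}(\R^n)$ for $1\leq s\leq\infty$, and
$\mathcal Eu=\chi^2u$ on $\Omega$. Since
$D\cap B(x,\rho)\subseteq\overline{\Omega_j}$, the support property in
Theorem~\ref{Ext}$(1)$ shows that $\mathcal Eu$ vanishes near $D$ if $u$ does. By
mollification and density, $\mathcal E$ maps $V_q$ into $W^{m,q}_D(\R^n)$. Define
\[
Sf:=\mathcal E\big(f|_\Omega-\Pi(f|_\Omega)\big).
\]
Properties (a) and (c) are clear. The function $f-\mathcal E(f|_\Omega)$ lies in
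$W^{m,\infty}(\R^n)$ and vanishes on $\Omega$, so its derivatives of order less than $m$
vanish on $D$. By Lemma~\ref{Hardy}$(2)$ it belongs to $W^{m,q}_D(\R^n)$. So does
$\mathcal E\Pi(f|_\Omega)$, and (b) follows.

\smallskip\noindent
{\it Step 3. The estimate.} If $E\cap2Q=\emptyset$, then $\Gamma_r(\cdot,Q)=0$, so assume
otherwise. Let $|P|_Q=1$, and take $\gamma$ with $\Gamma_p(P,2Q)<\gamma\lesssim1$. Choose
$v\in\Cc(\R^n\setminus E)$ such that $w:=P-v$ satisfies $\|w\|_{p,2Q}<\gamma$. Let
$\varphi\in\Cc(2Q)$ equal $1$ on $Q$, with $|\nabla^j\varphi|\lesssim\ell(Q)^{-j}$. By (c),
\[
z:=S(\varphi P)=S(\varphi w).
\]
Applying (a) to each of these two expressions gives
\begin{equation}\label{zz}
\|z\|_{W^{m,q}}\lesssim|Q|^{1/q},\qquad
\|z\|_{W^{m,p}}\lesssim\|\varphi w\|_{W^{m,p}}\lesssim\gamma|Q|^{1/p}.
\end{equation}
By (b), $\varphi w-z\in W^{m,p}_E$. Lemma~\ref{Hardy}$(1)$ and \eqref{zz} then give
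$\|\varphi w-z\|_{p,Q}\lesssim\gamma$, and hence $\|z\|_{p,Q}\lesssim\gamma$. Define
$\theta\in(0,1)$ by $1/r=\theta/p+(1-\theta)/q$. By \eqref{zz} and H\"older's inequality,
$\av{\nabla^mz}_{r,Q}\lesssim\gamma^\theta$. So $\|z\|_{r,Q}\lesssim\gamma^\theta$ by
Lemma~\ref{Basic}$(3)$. Finally, $\varphi P-z\in W^{m,q}_E$ by (b), and therefore
\[
\Gamma_r(P,Q)\leq\|P-(\varphi P-z)\|_{r,Q}=\|z\|_{r,Q}\lesssim\gamma^\theta.
\]
Letting $\gamma\downarrow\Gamma_p(P,2Q)$ gives \eqref{power}, with $r$ in place of $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The implication $(i)\Rightarrow(ii)$ is clear, as the inner product of $W^{m,2}(\Omega)$ is
a coercive system. Proposition~\ref{Nec} gives $(ii)\Rightarrow(vi)$. Since
$\Gamma_p\leq\Gamma_2$ for $p<2$, we have $(vi)\Rightarrow(v)$. Theorem~\ref{Interp} gives
$(v)\Rightarrow(iv)$, and $(iv)\Rightarrow(iii)$ follows by reiteration
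\cite[Theorem~4.7.2]{BL}.

The proof of $(iii)\Rightarrow(i)$ is the usual one, as in \cite{BMMM}. Choose $q>2$ with
$q$ and $q'$ in the given interval. The spaces $V_q$ and $V_{q'}$ are reflexive, and the
first is dense in the second. By duality \cite[Corollary~4.5.2]{BL},
$[(V_q)^*,(V_{q'})^*]_\vartheta=(V_{p'})^*$ and $[V_{q'},V_q]_\vartheta=V_p$, where
$1/p=(1-\vartheta)/q'+\vartheta/q$. The operator \eqref{T} is bounded at both endpoints, and
it is invertible at $\vartheta=1/2$ by the Lax--Milgram lemma. By Theorem~\ref{Shn} it is
invertible for all $\vartheta$ near $1/2$.
\end{proof}

\section{Applications to concrete classes of sets}\label{S7}

We first recover the case of thick sets. Call $E$ {\it uniformly fat} if
$c_2(E,Q)\geq c>0$ for all small cubes $Q$ centered on $E$.

\begin{lemma}\label{Fat}
A uniformly fat closed set satisfies $(C_{2,q})$ in $\R^n$, for all $q>2$ and all $m$.
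\end{lemma}

\begin{proof}
We may assume that $\overline Q$ meets $E$. Maz'ya's capacitary Poincar\'e inequality
\cite[Chapter~14]{Maz} gives $\av h_{2,2Q}\lesssim\ell(Q)\av{\nabla h}_{2,2Q}$ for
$h\in\Cc(\R^n\setminus E)$. Applying it to the derivatives of $v\in\Cc(\R^n\setminus E)$,
we get $\|v\|_{2,2Q}\lesssim\av{\nabla^mv}_{2,2Q}\leq\|P-v\|_{2,2Q}$. Hence
$|P|_Q\lesssim\Gamma_2(P,2Q)$, and for small $\gamma$ the hypothesis in \eqref{C} forces $P=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorOne}]
Put $\gamma_p(Q):=\Gamma_p(1,Q)/|1|_Q$. Multiplication by cutoff functions and the
Friedrichs inequality show that $\gamma_p(Q)^p\lesssim c_p(E,Q)\lesssim\gamma_p(2Q)^p$.
Divide $Q$ into $4^n$ equal cubes $Q_i$. Then $4Q_i\subseteq2Q$, and
$c_q(E,Q)\lesssim\sum_ic_q(E,Q_i)$ by subadditivity. If \eqref{power} holds, then
\[
c_q(E,Q)\lesssim\sum_i\gamma_q(2Q_i)^q\lesssim\sum_i\gamma_2(4Q_i)^{\theta q}
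\lesssim c_2(E,2Q)^{\theta q/2}.
\]
Conversely, \eqref{one} gives
$\gamma_q(Q)^q\lesssim\sum_ic_2(E,2Q_i)^\theta\lesssim\gamma_2(2Q)^{2\theta}$, which implies
$(C_{2,q})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorPlane}]
Let $E=\R^2\setminus\Omega$. Uniform perfectness means that, for some $c>0$, the set $E$
meets every annulus $B(x,t)\setminus B(x,ct)$ with $x\in E$. Such a set is uniformly fat by
a theorem of Ch.\,Pommerenke \cite{Pom}, so Lemma~\ref{Fat} applies.

If $E$ is not uniformly perfect, then for every $t>0$ there is a cube $Q$ with
$\ell(Q)\leq\ell_*$, centered at a point $x\in E$, such that
$E\cap\overline{2Q}\subseteq B(x,t\ell(Q))$. Let $P(y):=(y_1-x_1)^{m-1}$. Multiplying $P$ by
a logarithmic cutoff gives $\Gamma_2(P,2Q)\lesssim(\log1/t)^{-1/2}|P|_Q$. On the other hand,
$\partial_1^{m-1}(P-v)(x)=(m-1)!$ for every $v\in\Cc(\R^2\setminus E)$. For $q>2$, Morrey's
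embedding therefore gives $\Gamma_q(P,Q)\gtrsim|P|_Q$. So $(C_{2,q})$ fails for every $q>2$.
\end{proof}

Recall that $D$ is $d$-Ahlfors regular if $\mathcal H^d(D\cap B(x,t))\approx t^d$ for
$x\in D$ and $0<t\leq{\rm diam}\,D$. Call $D$ {\it uniformly non-flat} if, for some $c>0$
and all such $x$ and $t$, the set $D\cap B(x,t)$ lies in no slab of width $ct$.

\begin{corollary}[Ahlfors regular Dirichlet parts]\label{CorAhl}
Assume \eqref{hyp}, with $D$ nonempty and $d$-Ahlfors regular, $0<d<n$.
\begin{enumerate}[(1)]
\item If $d\notin\{n-2,n-4,\dots,n-2m\}$, the conditions of Theorem~\ref{Main} hold.
\item If $d=n-2m$, they fail.
\item Let $d=n-2j$ with $1\leq j<m$. They hold if $D$ is uniformly non-flat. They fail if
$D$ coincides with a $d$-dimensional plane near one of its points.
\end{enumerate}
\end{corollary}

\begin{proof}
We use the trace inequality
$\|\nabla^iw\|_{L^s(D,\mathcal H^d)}\lesssim\|w\|_{W^{m,s}(\R^n)}$, valid for
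$(m-i)s>n-d$; see \cite{JW}.

For the positive statements it suffices, by Theorem~\ref{Interp}, to verify $(C_{2,q})$ for
$D$ in $\R^n$. Rescale so that $\ell(Q)=1$ and $|P|_Q=1$. We may assume that
$D\cap\overline Q\neq\emptyset$. Let $k$ be the largest integer with $k<m-(n-d)/2$, or $k=-1$
if that integer is negative. The functions $P-v$ in \eqref{Gamma} equal $P$ near $D$. The trace
inequality, the lower bound on $\mathcal H^d$, and the Lipschitz continuity of the derivatives
of $P$ show that
\begin{equation}\label{jets}
\beta:=\max_{0\leq i\leq k}\ \sup_{D\cap\frac32Q}|\nabla^iP|
\quad\text{satisfies}\quad\beta^{1+d/2}\lesssim\Gamma_2(P,2Q).
\end{equation}
Here $\beta:=0$ if $k=-1$.

In case $(1)$ we can choose $q>2$ with $k+1-m+(n-d)/q>0$. For small $t$, let $\zeta$ equal $1$
near $D\cap\overline Q$, be supported in the $t$-neighborhood of this set, and satisfy
$|\nabla^i\zeta|\lesssim t^{-i}$. That neighborhood has measure $\lesssim t^{n-d}$, and on it
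$|\nabla^iP|\lesssim\beta+t^{k+1-i}$ for all $i$, by Taylor's formula. Hence
\[
\Gamma_q(P,Q)\leq\|\zeta P\|_{q,Q}\lesssim\big(\beta t^{-m}+t^{k+1-m}\big)\,t^{(n-d)/q}.
\]
Choosing first $t$ and then $\gamma$ small gives \eqref{C}.

In the non-flat case of $(3)$ we have $k\geq0$, and we claim that $\Gamma_2(P,2Q)\gtrsim1$.
Otherwise \eqref{jets} and compactness give a nonzero $P\in\PP$ which vanishes on
$D_\infty\cap\frac32Q$, where $D_\infty$ is a local Hausdorff limit of rescalings of $D$. The
set $D_\infty$ meets $\overline Q$ and is uniformly non-flat at small scales. If $\nabla P$ did
not vanish at some $x\in D_\infty\cap\frac32Q$, then $D_\infty\cap B(x,t)$ would lie in a slab
of width $O(t^2)$. Thus $\nabla P$ vanishes on $D_\infty\cap\frac32Q$, and by induction so do
all derivatives of $P$. This contradicts $P\neq0$, and \eqref{C} follows.

For the negative statements, take $x\in D$, in the flat part in case $(3)$. Then $x$ lies in
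one of the sets $\OO$ in \eqref{pairs}, and the corresponding $E$ agrees with $D$ near $x$.
Indeed, for the first choice we have $\partial\Omega=D$ near $x$, and a closed set of dimension
$d\leq n-2$ does not disconnect a ball. Let $Q$ be a small cube centered at $x$. In case $(2)$
take $P=1$. Then $\Gamma_2(P,2Q)=0$, because a compact set of finite $\mathcal H^{n-2m}$-measure
has zero $(m,2)$-capacity \cite[Theorem~5.1.9 and Corollary~3.3.4]{AH}. In case $(3)$ take
$P=y^{m-j}$, where $y$ is a nonzero affine function vanishing on the plane. A logarithmic
cutoff in the $2j$ normal variables gives $\Gamma_2(P,2Q)=0$. In both cases the trace
inequality, with $i=0$ and $i=m-j$ respectively, gives $\Gamma_q(P,Q)>0$ for every $q>2$.
\end{proof}

For instance, the self-similar Cantor set in $\R^3$ built on the eight corners of a cube with
ratio $1/8$ is $1$-Ahlfors regular and uniformly non-flat. This gives the example for the
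biharmonic operator mentioned in the introduction.

We end with two Dirichlet problems, for $m=1$ and $n\geq3$, to which no thickness condition
applies.

\begin{remark}
Remove from the unit ball the origin and the closed balls with centers $2^{-j}e_1$, $j\geq1$,
and arbitrary radii $0\leq t_j\leq2^{-j-2}$. The criterion holds for every choice of the radii.
Indeed, let $Q$ be a small cube whose closure lies in the open unit ball, and let $\tau$ be the
supremum of $\min\{1,t_j/\ell(Q)\}$ over the balls meeting $\overline Q$. Then
$c_2(E,2Q)\gtrsim\tau^{n-2}$, while subadditivity gives
$c_q(E,Q)\lesssim\tau^{n-q}(1+\log(1/\tau))$ for $2<q<n$. For the remaining small cubes,
$c_2(E,2Q)\gtrsim1$.
\end{remark}

\begin{remark}
The criterion fails for perforations close to the critical size of D.\,Cioranescu and
F.\,Murat \cite{CM}. Take cubes $Q_k$ shrinking to the origin, with the $4Q_k$ disjoint and
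contained in the unit ball. Remove the origin, and remove from each $2Q_k$ a periodic array of
closed balls whose period $h=2^{-k}$ and radius $t$, in units of $\ell(Q_k)$, satisfy
$t^{n-2}=h^n/k$. Then $c_2(E,2Q_k)\lesssim1/k$. For $2<q<n$, in the same units, the capacitary
Poincar\'e inequality on each period cell gives
$\int|v|^q\lesssim kt^{q-2}\int|\nabla v|^q$ for $v$ vanishing on the ball, and
$kt^{q-2}\to0$. Hence $\Gamma_q(1,Q_k)\gtrsim|1|_{Q_k}$ for large $k$, and $(C_{2,q})$ fails
for every $q>2$. On this domain the Dirichlet Laplacian is well-posed in $W^{1,p}$ only for $p=2$.
\end{remark}

\end{document}
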